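\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alg}[thm]{Algorithm}
\newcommand{\B}{\mathcal B}
\newenvironment{pf}{\par\noindent\textit{Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title[A depth 2 stack and an infinite stack]
{A short proof of the basis theorem for a stack of depth 2 and an infinite stack in series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Elder's theorem that 20 forbidden patterns characterize the permutations generated by a stack of depth two followed by an infinite stack. The 20 patterns are the minimal forms of a single obstruction, and an algorithm with one rule succeeds whenever this obstruction is absent.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns a machine made of two stacks. The tokens $1,2,\ldots,n$ are input in order. Each enters a stack $A$, then a stack $B$, and is then output. Stack $A$ has {\em depth two}, meaning that it never holds more than two tokens, while $B$ is unbounded. The order of output is the permutation {\em generated}.

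Elder \cite{Elder} proved that a permutation can be generated exactly when it avoids a certain set $\B$ of 20 patterns, and that a particular deterministic algorithm then generates it. We reprove both statements in Theorem \ref{thm:main}. The set $\B$ had been conjectured by Linton, from computations based on the token passing networks of Atkinson, Livesey and Tulley \cite{ALT}.

Questions of this kind go back to Knuth \cite{Knuth}, who showed that one stack generates precisely the permutations avoiding $312$. For two infinite stacks in series no finite list of patterns suffices \cite{Murphy}, and Elder and Goh \cite{EG} showed that this is already so when the first stack has depth three. For depth two, Elder, Lee and Rechnitzer \cite{ELR} found the generating function, using runs that output each token as early as possible.

The only earlier proof of the theorem that we know is the original one. Its algorithm has six rules, and for each pair of conflicting rules it traces the history of the run through a tree of cases. That the members of $\B$ cannot be generated is left to an exhaustive check. We instead define a relation $u\to v$, read directly from the permutation, which forces $v$ to enter $B$ before $u$. Two such relations in a row can force three tokens into $A$, and we call this an obstruction. To see that nothing else can go wrong we need to inspect only two stages of a one-rule algorithm. The list $\B$ then comes from an argument about at most nine entries, in which the stacks play no part. No computer check is needed.

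We take from \cite{Elder} the plan of choosing repeatedly between the token on $A$ and the next input token, while keeping $B$ well ordered. Our single rule is a reformulation of rules 3.1 and 3.2 of that paper. No result of \cite{Elder} is assumed.

Section \ref{sec:prelim} defines obstructions, shows that they prevent generation, and matches them with $\B$. Section \ref{sec:alg} gives the algorithm and proves it correct, which settles the characterization by patterns. It then shows that Elder's algorithm makes the same moves, once one of its definitions is suitably read.

\section{Preliminaries}\label{sec:prelim}

Fix a permutation $\sigma$ of $1,\ldots,n$. It {\em contains} a permutation $\tau$ if some subsequence of $\sigma$ is order isomorphic to $\tau$, and otherwise {\em avoids} $\tau$. We write $u\prec v$, and say that $u$ {\em precedes} $v$, if $u$ is to the left of $v$ in $\sigma$. Thus $<$ is the input order and $\prec$ is the required output order. A {\em $312$ pattern} $yrs$ consists of entries with $y\prec r\prec s$ and $r<s<y$. When we display a subsequence, $\{p,q\}$ stands for $p$ and $q$ in whichever order they occur.

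During a run, the first entry of $\sigma$ not yet output is {\em due}. Stack $B$ is {\em well ordered} if each token on it precedes all those beneath it. The first lemma is Knuth's criterion \cite{Knuth}.

\begin{lem}\label{lem:knuth}
Fix the order in which the tokens enter $B$. If three tokens with $y\prec b\prec v$ enter in the order $b,v,y$, then $\sigma$ cannot be output. If there are no such tokens, and the top of $B$ is output whenever it is due, then $B$ stays well ordered and $\sigma$ is output.
\end{lem}
\begin{pf}
In the first case $b$ must remain on $B$ until $y$ has entered, so $v$ lands above $b$ and leaves before it. In the second case, suppose $v$ is the first token to land above some $b\prec v$. Just before this, $B$ is well ordered and its top is not due, so the due token $y$ is not on $B$. Then $y\prec b\prec v$ and $y$ enters after $v$, a contradiction. So $B$ stays well ordered, and it empties once every token has entered.
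\end{pf}

For an entry $u$, let $h(u)$ be the largest $s$ for which $\sigma$ has a $312$ pattern $yrs$ with $r\preceq u$, or $0$ if there is none. Clearly $u\prec u'$ implies $h(u)\le h(u')$. Write
\[
u\to v \qquad\text{if}\qquad u\prec v \ \text{ and }\ \max(u,v)<h(u).
\]
So for $u\prec v$ we have $u\to v$ exactly when there is a $312$ pattern $yrs$ with $r\preceq u$ and $s>\max(u,v)$. We call such a pattern a {\em witness}. An {\em obstruction} is a triple $(c,b,v)$ with
\[
c\to b\to v\qquad\text{and}\qquad v>\max(b,c).
\]

\begin{lem}\label{lem:forced}
If $u\to v$, then $v$ enters $B$ before $u$ in every run that generates $\sigma$. Hence a permutation with an obstruction cannot be generated.
\end{lem}
\begin{pf}
Let $yrs$ be a witness, and suppose $u$ enters $B$ first. As $u\prec v$, the token $v$ cannot enter $B$ until $u$ has been output, which happens after $y$ is output. Since $v<s<y$, it follows that $v$ is on $A$ both when $s$ is input and when $y$ is input. At these two moments $A$ has no room for a third token, and $r\ne v$ because $r\preceq u$. So $r,s,y$ enter $B$ in this order, contrary to Lemma \ref{lem:knuth}.

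In an obstruction, then, $v$ enters $B$ before $b$, and $b$ before $c$. But $v$ is the last of the three to be input, so all three would be on $A$ together.
\end{pf}

The set $\B$ is listed in Table \ref{table:B}, in seven types. In each word $(c,b)$ may be $(1,2)$ or $(2,1)$, so the ten words give 20 permutations.

\begin{table}[ht]
\[
\begin{array}{|c|l||c|c|c|}
\hline
\text{type}&\text{permutations}&v&\text{witness for }c\to b&\text{witness for }b\to v\\
\hline
P_1&5cb34,\ 5cb43&3&5c3&5b4\\
P_2&5c4b3&3&5c4&5c4\\
P_3&645cb3&3&645&645\\
P_4&4c6b35,\ 4c6b53&3&4c3&6b5\\
P_5&4c756b3&3&4c3&756\\
P_6&4c37b56,\ 4c37b65&5&4c3&7b6\\
P_7&4c3867b5&5&4c3&867\\
\hline
\end{array}
\]
\caption{The members of $\B$ and their obstructions.}\label{table:B}
\end{table}

\begin{lem}\label{lem:list}
A permutation has an obstruction if and only if it contains a member of $\B$.
\end{lem}
\begin{pf}
Table \ref{table:B} exhibits an obstruction in each member of $\B$. Witnesses depend only on relative order, so any permutation containing a member of $\B$ also has an obstruction.

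Conversely, let $(c,b,v)$ be an obstruction, with witness $zdp$ for $c\to b$ and witness $yrs$ for $b\to v$. Suppose that $\sigma$ avoids $\B$. Define a subsequence $T$ and an entry $w$ by
\[
\begin{array}{llll}
\text{(i)}& T=y\,b\,\{v,s\}, & w=s, &\text{if } b\prec s;\\[2pt]
\text{(ii)}& T=y\,r\,s\,b\,v, & w=r, &\text{if } s\prec b.
\end{array}
\]
In (ii) we have $r>v$, as otherwise $T$ is of type $P_2$. So in both cases $T$ starts with its largest entry $y$, and its three smallest entries are $b<v<w$.

\smallskip\noindent\textbf{Step 1: no $t<v$ satisfies $y\prec t\prec b$.}
In (i), such a $t$ gives $ytb\{v,s\}$, of type $P_1$. In (ii) it gives $ytsbv$ or $yrstbv$, of type $P_2$ or $P_3$. In particular $c\prec y$. As $z\prec d\preceq c$, the word $zcT$ is a subsequence of $\sigma$.

\smallskip\noindent\textbf{Step 2: $z<v$.}
If $z>w$, then $zcb\{v,w\}$ is of type $P_1$ in (i), and $zcwbv$ is of type $P_2$ in (ii). If $v<z<w$, then $zcT$ is of type $P_4$ in (i) and $P_5$ in (ii).

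\smallskip\noindent\textbf{Step 3: there is no place for $p$.}
We now have $\max(b,c,d)<p<z<v$, so Step 1 gives $b\prec p$ or $p\prec y$. If $b\prec p$, then $zcyb\{p,v\}$ is of type $P_4$. If $p\prec y$, then $zdpT$ is of type $P_6$ in (i) and $P_7$ in (ii). This is a contradiction.
\end{pf}

\section{The algorithm}\label{sec:alg}

Suppose that $A$ holds a single token $a$, and $x$ is next in the input. We call $a$ and $x$ the {\em candidates}. Either one can be {\em sent} to $B$ while the other is {\em kept} on $A$: we move $a$ to $B$ and then input $x$, or we input $x$ and move it straight on to $B$. Our rule is to send the candidate that is needed sooner, unless Lemma \ref{lem:forced} forbids this.

\begin{alg}\label{alg}
Put $1$ on $A$. For $x=2,\ldots,n$ carry out {\em stage $x$}:
\begin{quote}
Name the candidates $u,v$ so that $u\prec v$. If $u\to v$, send $v$ and keep $u$. Otherwise send $u$ and keep $v$.
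\end{quote}
Finally send the token left on $A$. Throughout, output the top of $B$ whenever it is due.
\end{alg}

The larger candidate at stage $x$ is $x$ itself, so the test is simply whether $x<h(u)$. For example, along $\sigma=4173562$ the values of $h$ are $0,3,3,6,6,6,6$. The tokens are sent in the order $2,1,4,5,3,7,6$, and $\sigma$ is generated.

\begin{lem}\label{lem:works}
If $\sigma$ has no obstruction, then Algorithm \ref{alg} generates $\sigma$ and keeps $B$ well ordered.
\end{lem}
\begin{pf}
If not, then by Lemma \ref{lem:knuth} there are tokens $y\prec b\prec v$ that are sent in the order $b,v,y$. Say stage $i$ sends $b$ and keeps $c$, and stage $j>i$ sends $v$ and keeps $u$. Thus $i=\max(b,c)$ and $j=\max(u,v)$. Every token sent after $b$ is $c$ or exceeds $i$, and every token sent after $v$ is $u$ or exceeds $j$.

Consider stage $j$. If $u\prec b$, then $u\prec v$, and as $v$ was sent we have $j<h(u)\le h(b)$; put $t=v$. If $b\prec u$, then $y\neq u$, so $y>j$. Then $ybj$ is a $312$ pattern, so $j\le h(b)$; put $t=\min(u,v)$. Either way, $t$ is sent after $b$, and
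\[
j\le h(b),\qquad b\prec t,\qquad t<h(b).
\]

Now consider stage $i$. If $b\prec c$, then $i<h(b)$ gives $b\to c$, and $b$ would have been kept. So $c\prec b$, and as $b$ was sent we have $c\to b$. Hence $t\ne c$, so $t>i=\max(b,c)$. Then $b\to t$, and $(c,b,t)$ is an obstruction.
\end{pf}

Lemmas \ref{lem:forced}, \ref{lem:list} and \ref{lem:works} prove that $\sigma$ can be generated if and only if it avoids $\B$. The theorem in \cite{Elder} also refers to the following procedure (Rules 3 and Algorithm 4 there), in which we have merged the six rules into three.

\begin{alg}[Elder]\label{alg:elder}
Refill $A$ from the input whenever it is empty. Output the due token $y$ if it is on top of $B$, on $A$, or next in the input. Otherwise let $u\prec v$ be the candidates, with $x$ the larger. Keep one and send the other as follows.
\begin{enumerate}
\item[(R1)] Keep any candidate that precedes two tokens with values strictly between $x$ and $y$.
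\item[(R2)] Keep any candidate that is preceded by the top of $B$.
\item[(R3)] If neither rule applies, let $S$ be the segment of $\sigma$ from $y$ to $u$. Keep $v$ if $S$ avoids $312$ and has no gap, and otherwise keep $u$. Here a {\em gap} is a token $s$ with $u\prec s$ and $x<s<\max S$.
\end{enumerate}
Reject if both candidates must be kept. Accept when the input is exhausted.
\end{alg}

In \cite{Elder} a segment with no gap is called right-contiguous, or right-contiguous modulo $x$. Taken literally, the latter definition also counts as gaps the tokens on $B$ with values between $u$ and $x$. The proof of Lemma 6 of \cite{Elder} considers only tokens still in the input, and we have adopted that reading. The distinction matters. On $4173562$, with candidates $1,3$ and with $2$ on $B$, the literal rule counts $2$ as a gap of $41$ and sends $3$. Later (R2) requires both $5$ and $6$ to be kept, so the permutation is rejected, although we generated it above.

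\begin{lem}\label{lem:same}
If Algorithm \ref{alg:elder} accepts $\sigma$, then $\sigma$ is generated. If $\sigma$ has no obstruction, then Algorithm \ref{alg:elder} makes the same choices as Algorithm \ref{alg}, and accepts.
\end{lem}
\begin{pf}
Rule (R2) keeps $B$ well ordered. On acceptance at most one remaining token is off $B$, and it can be passed across when it is due. This proves the first claim.

Suppose $\sigma$ has no obstruction, and consider stage $x$ of Algorithm \ref{alg}. By Lemma \ref{lem:works} the due token $y$ is not on $B$. If $y$ is a candidate, then $y=u$. All entries preceding $u$ have then been output and are less than $x$, so $h(u)<x$, and both algorithms output $u$. Otherwise $y>x$, and we check that every rule that applies agrees with our choice.

(R1) If $v$ preceded two tokens $p,q$ between $x$ and $y$, then $yuv\{p,q\}$ would be of type $P_1$, contrary to Lemma \ref{lem:list}. If $u$ precedes such a token $p$, then $yup$ witnesses $u\to v$, and we keep $u$.

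(R2) We never send a token preceded by the top of $B$, by Lemma \ref{lem:works}.

(R3) Here $u$ precedes every token on $B$, so $S$ consists of $u$ and tokens greater than $x$. A $312$ pattern in $S$ therefore witnesses $u\to v$, and so does $(\max S)\,u\,s$ for a gap $s$. Conversely, the first entry of a witness exceeds $x$ and precedes $u$, so lies in $S$. Its last entry then either lies in $S$ or is a gap. So (R3) keeps $u$ exactly when $u\to v$.
\end{pf}

We can now collect the results. The equivalence of the first three conditions is Theorem 9 of \cite{Elder}.

\begin{thm}\label{thm:main}
For a permutation $\sigma$, these conditions are equivalent.
\begin{enumerate}
\item A stack of depth two followed by an infinite stack can generate $\sigma$.
\item Algorithm \ref{alg:elder} generates $\sigma$.
\item $\sigma$ avoids the 20 permutations in $\B$.
\item $\sigma$ has no obstruction.
\item Algorithm \ref{alg} generates $\sigma$.
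\end{enumerate}
\end{thm}
\begin{pf}
Lemma \ref{lem:forced} gives $(1)\Rightarrow(4)$, and Lemma \ref{lem:list} gives $(3)\Leftrightarrow(4)$. By Lemmas \ref{lem:works} and \ref{lem:same}, $(4)$ implies $(5)$ and $(2)$, each of which implies $(1)$.
\end{pf}

Finally, no member of $\B$ contains another, so $\B$ is the {\em basis}, that is, the set of minimal permutations that cannot be generated. Indeed, types $P_1$--$P_3$ start with an entry followed by at least four smaller ones. In $P_4$--$P_7$ the only such entries are the $7$ of $P_5$ and the $8$ of $P_7$, and each starts a suffix order isomorphic to $53412\notin\B$. A copy of $P_1$ or $P_2$ in $P_3$ would start with $64$ or $65$, so its second entry would not be one of its two smallest. Types $P_4$--$P_7$ start with an entry followed by three smaller entries and a larger one. A copy of one inside another must therefore use $4,c,b,3$ in the same roles. The position of $3$ relative to $b$ leaves only $P_4$ in $P_5$ and $P_6$ in $P_7$, and in both cases there are too few entries after $b$.

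\begin{thebibliography}{9}

\bibitem{ALT}
M. D. Atkinson, M. J. Livesey and D. Tulley.
\newblock {\em Permutations generated by token passing in graphs}.
Theoret. Comput. Sci. 178 (1997), 103--118.

\bibitem{Elder}
M. Elder.
\newblock {\em Permutations generated by a stack of depth 2 and an infinite stack in series}.
Electron. J. Combin. 13 (2006), \#R68. \texttt{arXiv:math/0510244}.

\bibitem{EG}
M. Elder and Y. K. Goh.
\newblock {\em Permutations sorted by a finite and an infinite stack in series}.
\texttt{arXiv:1711.06040}.

\bibitem{ELR}
M. Elder, G. Lee and A. Rechnitzer.
\newblock {\em Permutations generated by a depth 2 stack and an infinite stack in series are algebraic}.
Electron. J. Combin. 22(2) (2015), \#P2.16.

\bibitem{Knuth}
D. E. Knuth.
\newblock {\em The art of computer programming, Vol. 1: Fundamental algorithms}.
Addison-Wesley, 1968. Section 2.2.1, Exercise 5.

\bibitem{Murphy}
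M. M. Murphy.
\newblock {\em Restricted permutations, antichains, atomic classes, and stack sorting}.
PhD thesis, University of St Andrews, 2002.

\end{thebibliography}
\end{document}
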